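\documentclass[leqno,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title{Compact locally homogeneous quaternionic manifolds with non-zero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact locally homogeneous quaternionic manifold of dimension at least $8$ with non-zero Euler characteristic is flat or a locally symmetric, possibly indefinite, quaternionic K\"ahler manifold. No invariant metric or connection is assumed. If an invariant Riemannian metric exists, the universal covering is a Wolf space, the non-compact dual of one, or a single exceptional space: the twistor space of hyperbolic $6$-space. The latter gives compact quaternionic $12$-manifolds with a compatible complex structure and negative Euler characteristic. We also show that compact locally homogeneous hypercomplex manifolds of dimension at least $8$ have Euler characteristic zero.
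\end{abstract}

\footnote[0]{{\it 2020 Mathematics Subject Classification}. Primary 53C26. Secondary 53C10, 53C30, 57R20.}
\footnote[0]{{\it Keywords and phrases.} quaternionic manifold, hypercomplex manifold, locally homogeneous space, Euler class, twistor space.}

\section{Introduction}

Compact quaternionic manifolds which are not quaternionic K\"ahler are usually obtained with the help of a group action. Examples are Joyce's homogeneous and twisted manifolds \cite{J} and the Hopf manifolds which Cort\'es and Hasegawa relate by their quaternionic/hypercomplex-correspondence \cite{CH}. That correspondence starts from a free circle action, so a compact input has Euler characteristic zero. Wolf spaces, in contrast, have positive Euler characteristic. They are now known to be the only compact quaternionic K\"ahler manifolds of positive scalar curvature \cite{OAI,HLW}, see also \cite{Fu}. This raises the question of what else there is, once the metric is dropped, among manifolds with $\chi\neq0$.

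The main result of this paper answers the question for locally homogeneous structures. We call a geometric structure {\it locally homogeneous} if the germs of vector fields preserving it span every tangent space. A quaternionic manifold is {\it flat} if it is locally isomorphic to $\HH P^n$. We denote by
\[
P_n=\mathrm{SO}^*(2n+2)/\mathrm{SO}^*(2)\times\mathrm{SO}^*(2n)\subset\HH P^n
\]
the set of lines on which a non-degenerate skew-Hermitian form does not vanish. This is Pontecorvo's example \cite{P}, studied further in \cite{Hi,Ha}. We endow it with its symmetric connection.

\begin{theorem}\label{main}
Let $(M,Q)$ be a compact connected quaternionic manifold of dimension $4n\geq8$ with $\chi(M)\neq0$.
\begin{enumerate}
\item[{\rm(1)}] If $(M,Q)$ is locally homogeneous, then it is flat, or $Q$ is the quaternionic structure of a locally symmetric pseudo-quaternionic K\"ahler metric of non-zero scalar curvature.
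\item[{\rm(2)}] If $(M,Q,\nabla)$ is locally homogeneous for a quaternionic connection $\nabla$, then either $\nabla$ is the Levi-Civita connection of such a metric, or $(M,Q,\nabla)$ is locally isomorphic to $P_n$. In particular, $\nabla$ is locally symmetric.
\item[{\rm(3)}] If $(M,Q,g)$ is locally homogeneous for a Riemannian metric $g$, then either the universal covering of $(M,Q)$ is a Wolf space or the non-compact dual of a Wolf space, or $n=3$ and $M$ is finitely covered by the twistor space of a closed oriented hyperbolic $6$-manifold, with the flat quaternionic structure of Example \ref{hyp}. All these cases occur.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
A compact locally homogeneous hypercomplex manifold of dimension at least $8$ has Euler characteristic zero.
\end{corollary}

The closest earlier result is due to Moroianu, Pilca and Semmelmann \cite{MPS}. They proved that a compact simply connected homogeneous almost quaternion-Hermitian manifold with $\chi\neq0$ is a Wolf space, $S^2\times S^2$ or $\mathrm{SO}(7)/\mathrm{U}(3)$. The last space, which is not quaternionic, is studied in \cite{MS}. Alekseevsky and Cort\'es proved that quaternionic K\"ahler manifolds which are homogeneous under a unimodular group are symmetric \cite{AC1}, and they classified the indefinite symmetric spaces which appear in (1) \cite{AC2}. In Theorem \ref{main}\,(1) the fundamental group is arbitrary, and neither the local symmetry algebra nor its isotropy is assumed to be reductive. Removing these assumptions is the main point of the proof.

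Let us outline the argument. The Euler class forces the isotropy to contain a Cartan subalgebra. If the isotropy contained a root space of a Levi factor but not the opposite one, there would be a rational curve in the complexified model, and we show that this forces flatness. Rational curves are used in a similar way in \cite{BM}. A Chern--Weil computation, in the spirit of Benoist and Labourie \cite{BL}, then shows that the radical vanishes. What remains is a question about root systems, parallel to the one in \cite{MPS}. We treat it in full, because non-compact isotropy allows an additional infinite series.

We do not settle the question without homogeneity. In dimension at least $8$ we know no compact quaternionic manifold with $\chi\neq0$ which is not flat, locally hyper-K\"ahler or locally symmetric, and we cannot exclude one. Nor do we decide which indefinite models in (1) and (2) have compact forms.

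\section{Preliminaries}

All manifolds are connected and $n\geq2$. A {\it quaternionic structure} on $M^{4n}$ is a rank $3$ subbundle $Q\subset\mathrm{End}(TM)$ which is locally spanned by almost hypercomplex structures and is preserved by some torsion-free connection. Such connections are called {\it quaternionic}. They form an affine space over the $1$-forms, and each volume form is parallel for exactly one of them \cite{AM}.

Write $V=\HH^{n+1}=\C^{2n+2}$, with its antilinear map $j$, $j^2=-1$. Let $\sH\subset V$ be a quaternionic line, regarded as a complex plane, and put $\sE=V/\sH$. Let $P\subset\mathrm{PGL}(n+1,\HH)$ be the stabilizer of $\sH$. It is the semidirect product of $G_0=\mathrm{GL}(n,\HH)\mathrm{Sp}(1)$ and an abelian unipotent group $P_+$. With $\fr{sl}:=\fr{sl}(n+1,\HH)$ we have
\[
(\fr{sl}/\fr p)_\C=\sE\otimes\sH^*,\qquad(\fr g_0)_\C=\fr{gl}(\sE)\oplus\fr{sl}(\sH^*).
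\]
The second summand corresponds to $Q$. We use the following standard facts, see \cite[Sections 4.1.8 and 5.1]{CS} and \cite{S,AM}.

A quaternionic structure determines a principal $P$-bundle $\mathcal G\to M$ with a Cartan connection $\omega:T\mathcal G\to\fr{sl}$. Local automorphisms lift canonically and preserve $\omega$. The curvature function $\kappa$, defined by
\begin{equation}\label{str}
d\omega(\xi,\eta)+[\omega(\xi),\omega(\eta)]=\kappa(\omega(\xi),\omega(\eta)),
\end{equation}
takes values in $\Lambda^2(\fr{sl}/\fr p)^*\otimes\fr p$. Its projection to $\fr g_0=\fr p/\fr p_+$ is the {\it Weyl tensor} $W$. The complexification of $W$ satisfies
\begin{equation}\label{weyl}
W\in\Lambda^2\sH\otimes S^2\sE^*\otimes\mathrm{End}(\sE).
\end{equation}
It is a universal linear projection of the curvature of any quaternionic connection, and it vanishes identically if and only if $M$ is flat. A quaternionic connection is the same as a reduction $\mathcal G_0\subset\mathcal G$ to $G_0$. The $\fr g_0$-component of $\omega$ on $\mathcal G_0$ is then its connection form.

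For $X\in\fr p_\C$, let $h_1,h_2$ be the eigenvalues of $X$ on $\sH$, and set
\begin{equation}\label{pf}
\varphi(X)=\tfrac12\bigl(\det(X_{\sE}-h_1)+\det(X_{\sE}-h_2)\bigr).
\end{equation}
This is an invariant polynomial of degree $2n$. Every compact subgroup of $P$ is conjugate to a subgroup of $\mathrm{Sp}(n)\mathrm{Sp}(1)$. On its Lie algebra the eigenvalues are $\pm ia$ on $\sH$ and $\pm ie_k$ on $\sE$, so that $\varphi=\prod_{k=1}^n(e_k^2-a^2)$. Up to sign, this is the Pfaffian of the action on $\fr{sl}/\fr p$.

Finally, we use Mostow's theorems \cite{Mo}. A reductive subgroup of an algebraic group lies in a Levi factor, Levi factors are conjugate, and a reductive group of automorphisms of a Lie algebra preserves some Levi subalgebra.

\section{The algebraic model}

We consider three situations at the same time:
\begin{enumerate}
\item[(a)] $(M,Q)$ is locally homogeneous and not flat;
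\item[(b)] $(M,Q,\nabla)$ is locally homogeneous;
\item[(c)] $(M,Q,g)$ is locally homogeneous.
\end{enumerate}
In case (c), let $\nabla$ be the quaternionic connection preserving the volume form of $g$.

For $u\in\mathcal G$, let $\fr a_u\subset\fr{sl}$ consist of the values $\omega_u(\hat X)$. Here $X$ runs through the germs of vector fields preserving the given data and $\hat X$ is the lift of $X$. Fix a point $u_0$ of $\mathcal G$ in case (a), and of $\mathcal G_0$ otherwise. Let $\mathcal P$ be the set of points of $\mathcal G$, respectively $\mathcal G_0$, at which $\fr a_u$ and $\kappa(u)$ take the same values $\fr a$ and $\kappa_0$ as at $u_0$. In case (c) we require this also of the components of $g$.

The flows of the lifts $\hat X$ preserve $\mathcal P$ and provide local sections. Hence $\mathcal P\to M$ is a principal subbundle. Its structure group $H$ is the stabilizer of the above values in $P$, respectively $G_0$. Thus $H$ has finite index in a real algebraic group, and it is compact in case (c). Put $\fr g=\fr a+\fr h\subset\fr{sl}$.

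\begin{lemma}\label{model}
The formula $\{X,Y\}=[X,Y]-\kappa_0(X,Y)$ defines a Lie bracket on $\fr g$, and $\omega$ restricts to a $\fr g$-valued absolute parallelism of $\mathcal P$ satisfying the Maurer--Cartan equation. Moreover $\fr g\cap\fr p=\fr h$, and $\fr h$ contains no non-zero ideal of $\fr g$.
\end{lemma}

\begin{proof}
The lifts $\hat X$ and the fibres span $T\mathcal P$. Therefore $\omega$ identifies each tangent space with $\fr g$, and $\fr g/\fr h=\fr{sl}/\fr p$. By (\ref{str}) we have $d\omega=-\{\omega,\omega\}$ on pairs of tangent vectors of $\mathcal P$. So $\fr g$ is closed under $\{\,,\}$, and $d^2\omega=0$ gives the Jacobi identity.

Note that $\{X,\cdot\}=[X,\cdot]$ for $X\in\fr h$. Let $\fr i\subset\fr h$ be an ideal of $\fr g$. From $\fr{sl}=\fr g+\fr p$ we get $[\fr i,\fr{sl}]\subset\fr p$, that is, $\fr i\subset\fr p_+$. The same argument now gives $[\fr i,\fr{sl}]\subset\fr p_+$, which forces $\fr i=0$.
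\end{proof}

Thus $M$, with the given data, is locally isomorphic to the local homogeneous space defined by $(\fr g,\fr h)$. The group $H$ acts on $\fr g$ by automorphisms, and $TM=\mathcal P\times_H\fr g/\fr h$.

\begin{lemma}\label{sl2}
Let $(e,h,f)$ be an $\fr{sl}_2$-triple in $\fr g_\C$. If $e,h\in\fr h_\C$, then $f\in\fr h_\C$.
\end{lemma}

\begin{proof}
Suppose that $f\notin\fr h_\C$. In each of the three defining brackets of the triple, one argument belongs to $\fr h_\C$. Hence $(e,h,f)$ is also an $\fr{sl}_2$-triple for the bracket of $\fr{sl}(V)$.

In cases (b) and (c) we have $\fr h\subset\fr g_0$. The $\fr g_0$-components of $e,h,f$ therefore satisfy the same relations, and they make $(\fr g/\fr h)_\C$ an $\fr{sl}_2$-module. The class of $f$ is a non-zero vector of weight $-2$. It is annihilated by $e$, since $\{e,f\}\in\fr h_\C$. This is impossible.

In case (a), the triple defines an action of $\mathrm{SL}(2,\C)$ on $V$. The plane $\sH$ is preserved by a Borel subgroup, but not by $f$. Its orbit is a non-constant map $\C P^1\to\mathrm{Gr}_2(V)$. Let $\mathcal H$ be the pulled back tautological bundle and $\mathcal E=V/\mathcal H$. Then $\det\mathcal H=\mathcal O(-k)$ with $k>0$, and
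\[
\mathcal E=\bigoplus\mathcal O(k_i),\qquad k_i\geq0,\qquad\sum k_i=k.
\]
The tensor $W(u_0)$ is annihilated by $\fr h_\C$. By (\ref{weyl}), it extends to an equivariant holomorphic bundle map
\[
\mathcal E\otimes\mathcal E\otimes\mathcal E\longrightarrow\mathcal E\otimes\mathcal O(-k).
\]
The source is globally generated, whereas the target has at most one summand of non-negative degree. So the values of $W(u_0)$, regarded as a trilinear map, span a subspace of $\sE$ of dimension at most one. Since $W$ is real, this subspace is $j$-invariant. It has even dimension and hence is zero. By local homogeneity $W$ vanishes everywhere, contrary to (a).
\end{proof}

\section{The Euler class and semisimplicity}

\begin{proposition}\label{ss}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $M$ be compact with $\chi(M)\neq0$. Then $\fr g$ is semisimple and $\fr h$ is a reductive subalgebra of maximal rank.
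\end{proposition}

\begin{proof}
After passing to a finite covering of $M$, we may assume that $H$ is connected. Let $K\subset H$ be a maximal compact subgroup and $T\subset K$ a maximal torus. The projection $\mathcal P/K\to M$ is a homotopy equivalence, and on $\mathcal P/K$ the Euler class of $TM$ is represented by the Chern--Weil form of a non-zero multiple of $\varphi$. If $T$ fixed a non-zero vector of $\fr g/\fr h$, then $\varphi$ would vanish on $\fr t$, hence on $\fr k$. Therefore $\fr g^T\subset\fr h$.

For the rest of the proof, $\fr g$ and $\fr h$ denote the complexifications. Choose a Levi factor $L\supset K$ of the complex Zariski closure of $H$, and a maximal torus $D\supset T$ of $L$, with Lie algebras $\fr l$ and $\fr d$. Lower indices denote $D$-weight spaces, the zero weight space being written with an upper index $D$. Then $\fr g^D=\fr h^D$. This algebra is nilpotent, because $D$ is a maximal torus of an algebraic group with Lie algebra $\fr h$.

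Let $\fr r$ be the radical of $\fr g$, and choose an $L$-invariant Levi subalgebra $\fr s$. Recall that $\fr n:=\{\fr g,\fr r\}$ acts trivially on every irreducible $\fr g$-module. Write $x=x_{\fr s}+x_{\fr r}$ for $x\in\fr l$. Since $\ad\,x$ preserves $\fr s$, we have
\begin{equation}\label{comm}
\{x_{\fr r},\fr s\}=0.
\end{equation}
In particular $\fr d$ acts on $\fr s$ by commuting semisimple inner derivations. Hence $\fr c:=\fr s^D$ is a reductive subalgebra of maximal rank of $\fr s$. Being nilpotent, it is a Cartan subalgebra.

An element of $\fr c$ acts semisimply on $\fr g$. The nilpotent part of its Jordan decomposition in $\fr h$ is thus central in $\fr g$, and so it is zero by Lemma \ref{model}. It follows that $\fr c\subset\fr d$. Consequently the non-zero $D$-weight spaces of $\fr s$ are its root spaces $\fr s_\gamma=\C e_\gamma$.

\smallskip
\noindent{\it Step 1: the image $\bar{\fr h}$ of $\fr h$ in $\fr s=\fr g/\fr r$ equals $\fr h\cap\fr s$ and is reductive.}

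Suppose that $e_\gamma\in\bar{\fr h}$. Then $X=e_\gamma+v\in\fr h$ for some $v\in\fr r_\gamma\subset\fr n$. On each composition factor $U$ of the $\fr g$-module $\fr r$, the element $X$ acts as $e_\gamma$. The coroot of $\gamma$ lies in $\fr d$ and acts on $U_\gamma$ by $2$. By the representation theory of $\fr{sl}_2$, the map $e_\gamma:U^D\to U_\gamma$ is onto. Hence $\ad\,X:\fr r^D\to\fr r_\gamma$ is onto.

Both $X$ and $\fr r^D$ lie in $\fr h$, so $\fr r_\gamma\subset\fr h$ and $e_\gamma\in\fr h$. Lemma \ref{sl2} now gives $e_{-\gamma}\in\fr h$. Since $\fr c\subset\fr h$, this proves the claim.

Let $\fr m$ be the sum of the root spaces of $\fr s$ which are not contained in $\fr h$. Then
\begin{equation}\label{dim}
4n=\dim\fr m+\dim\fr r/(\fr r\cap\fr h).
\end{equation}

\smallskip
\noindent{\it Step 2: $\fr l=\bar{\fr h}\oplus(\fr l\cap\fr r)$, where $\fr l\cap\fr r$ is central in $\fr l$, and $\fr l\cap\fr n=0$.}

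The solvable ideal $\fr l\cap\fr r$ of $\fr l$ is central and contained in $\fr d$. Elements of $\fr d\cap\fr n$ act on $\fr g$ both semisimply and nilpotently, so they vanish by Lemma \ref{model}.

The unipotent radical of $\fr h$ projects to an ideal of $\bar{\fr h}$ which acts nilpotently on $\fr s$. By Step 1 this ideal is zero, so $\fr l$ projects onto $\bar{\fr h}$. If $x\in\fr l_\gamma$ and $\gamma$ is a root of $\fr s$, then $x_{\fr r}$ has weight $\gamma$ and commutes with $\fr c$ by (\ref{comm}). Thus $x_{\fr r}=0$. Together with $\fr c\subset\fr d$, this gives $\bar{\fr h}\subset\fr l$ and the claim.

\smallskip
\noindent{\it Step 3: $\fr r=0$.}

Choose a linear projection $\fr r\to\fr l\cap\fr r$ which vanishes on $\fr n$. Extend it by the identity on $\bar{\fr h}$ and by zero on $\fr m$. The resulting projection $\theta:\fr g\to\fr l$ is $L$-equivariant. Hence $\theta\circ\omega$ defines a connection on the principal $L$-bundle $\mathcal P\times_KL$ over $\mathcal P/K$. Its curvature is the composition of $\omega$ with
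\[
\Omega(X,Y)=\{\theta X,\theta Y\}-\theta\{X,Y\}.
\]
If $X\in\fr r$, then $\theta X$ is central in $\fr l$ and $\{X,Y\}\in\fr n$, so $\Omega(X,Y)=0$. If $X\in\bar{\fr h}$, then $\Omega(X,Y)=0$ by equivariance. Therefore $\Omega\in\Lambda^2\fr m^*\otimes\fr l$ and $\varphi(\Omega)\in\Lambda^{4n}\fr m^*$.

The polynomial (\ref{pf}) is $L$-invariant, so $\varphi(\Omega)$ represents a non-zero multiple of the Euler class. It follows that $\dim\fr m\geq4n$. By (\ref{dim}) we have $\fr r\subset\fr h$, and $\fr r=0$ by Lemma \ref{model}. Step 1 completes the proof.
\end{proof}

\section{Quaternionic pairs of maximal rank}

\begin{definition}
{\rm A {\it quaternionic pair} consists of the following data: a complex semisimple Lie algebra $\fr g$; a reductive subalgebra $\fr h$ of maximal rank containing no non-zero ideal of $\fr g$; and an identification of the invariant complement $\fr m$ with $\sE\otimes\sH^*$, under which $\fr h$ acts through $\fr{gl}(\sE)\oplus\fr{sl}(\sH^*)$.}
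\end{definition}

Fix a Cartan subalgebra contained in $\fr h$. Let $\Phi_{\fr h}$ and $\Phi_{\fr m}$ be the sets of roots occurring in $\fr h$ and $\fr m$, and let $\pm\delta/2$ be the weights of $\sH^*$. The weights $\epsilon$ of $\sE$ give two sets $\Phi_\pm=\{\epsilon\pm\delta/2\}$. Roots have multiplicity one, so $\delta\neq0$ and $\Phi_{\fr m}=\Phi_+\sqcup\Phi_-$.

The characters of $\fr m$ and $\sH^*$ are self-dual, hence so is that of $\sE$. Thus $\Phi_-=-\Phi_+$, and $\beta\mapsto\beta':=\delta-\beta$ is an involution of $\Phi_+$. It has at most one fixed point and $|\Phi_+|=2n$, so it has none. We call $\{\beta,\beta'\}$ a {\it couple}.

The weights of $\fr{sl}(\sH^*)$ are $0,\pm\delta$. For $\gamma\in\Phi_{\fr h}\setminus\{\pm\delta\}$, the root spaces of $\pm\gamma$ therefore act trivially on $\sH^*$, and so does the coroot. This shows that
\begin{equation}\label{orth}
\langle\gamma,\delta\rangle=0\qquad\mbox{for }\gamma\in\Phi_{\fr h}\setminus\{\pm\delta\}.
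\end{equation}

\begin{proposition}\label{roots}
In a quaternionic pair with $n\geq2$, the algebra $\fr g$ is simple and one of the following holds.
\begin{enumerate}
\item[{\rm(W)}] $\delta$ is a long root, $\Phi_\pm=\{\beta\mid\langle\beta,\delta^\vee\rangle=\pm1\}$, the pair is symmetric, and $\fr{sl}_2(\delta)\subset\fr h$ acts on $\fr m$ as $\fr{sl}(\sH^*)$.
\item[{\rm(D)}] $\fr g=\fr{so}(2n+2)$, $\fr h=\fr{so}(2)\oplus\fr{so}(2n)$, $\delta=2\varepsilon_0$ and $\Phi_+=\{\varepsilon_0\pm\varepsilon_i\mid1\leq i\leq n\}$.
\item[{\rm(B)}] $n=3$, $\fr g=\fr{so}(7)$, $\fr h=\fr{gl}(3)$, $\delta=\varepsilon_1+\varepsilon_2+\varepsilon_3$ and $\Phi_+=\{\varepsilon_i,\ \varepsilon_i+\varepsilon_k\mid i\neq k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the members of a couple belonged to different simple factors, they would be determined by $\delta$, and $n$ would be $1$. So every couple lies in the one factor which contains $\delta$. Each factor has a root in $\Phi_+$, and hence $\fr g$ is simple.

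\smallskip
\noindent{\it Case 1: $\delta$ is a root.} It does not belong to $\Phi_{\fr m}$, since neither $0$ nor $2\delta$ is a root. So $\delta\in\Phi_{\fr h}$, and $\Phi_{\fr m}$ is a union of $\delta$-strings. These have even length, because they are partitioned into the sets $\{\beta,\beta-\delta\}$ with $\beta\in\Phi_+$. By (\ref{orth}), $\Phi_{\fr m}$ contains every root other than $\pm\delta$ which is not orthogonal to $\delta$.

If $\delta$ is short in type $B$, $C$ or $F$, this gives a string of length $3$ in $\Phi_{\fr m}$, which is excluded. If $\delta$ is short in $G_2$, then $\fr m=S^3\C^2\oplus S^3\C^2$ as an $\fr{sl}_2(\delta)$-module. By the Clebsch--Gordan formula this is not of the form $\sE\otimes\C^2$. Hence $\delta$ is long, and the strings in $\Phi_{\fr m}$ are exactly those of length $2$. The weights of $\sE$ are then orthogonal to $\delta$, and we obtain (W).

\smallskip
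\noindent{\it Case 2: $\delta$ is not a root.} Then $\langle\beta,\beta'\rangle\geq0$ for every couple. So $d(\gamma):=\langle\gamma,\delta\rangle$ is positive on $\Phi_+$, negative on $\Phi_-$ and zero on $\Phi_{\fr h}$. Moreover
\begin{equation}\label{d}
2d(\gamma)=|\delta|^2+|\gamma|^2-|\gamma'|^2\qquad(\gamma\in\Phi_+).
\end{equation}

Suppose first that the two members of each couple have equal length. Choose $\beta\in\Phi_+$ with $l=|\beta|^2$ maximal. For $\gamma$ in another couple, (\ref{d}) gives
\[
\langle\gamma,\beta\rangle+\langle\gamma,\beta'\rangle=|\delta|^2/2=l+\langle\beta,\beta'\rangle.
\]
Each term on the left is at most $l/2$. Hence both equal $l/2$, $\langle\beta,\beta'\rangle=0$ and $|\delta|^2=2l$. From $|\delta|^2=|\gamma+\gamma'|^2\leq3|\gamma|^2$ we conclude that $|\gamma|^2=l$, so the same applies to every couple.

Let $\beta_1,\dots,\beta_n$ represent the couples. The vectors $\varepsilon_0=\delta/2$ and $\varepsilon_i=\beta_i-\delta/2$ are orthogonal and of equal length, and $\Phi_+=\{\varepsilon_0\pm\varepsilon_i\}$. As $\fr g=\fr m+[\fr m,\fr m]$, the set $\Phi_{\fr h}$ consists of the roots which are differences of elements of $\Phi_+$. These are the $\pm\varepsilon_i\pm\varepsilon_k$ with $1\leq i<k\leq n$. This is (D).

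Suppose next that there is a couple with $|\beta|^2=l>s=|\beta'|^2$. By (\ref{d}), the minimum of $d$ on $\Phi_+$ is $d(\beta')$. If $\langle\beta,\beta'\rangle=l/2$, then $\beta-\beta'$ is a root with $d=l-s>0$. It follows that $l-s\geq s+l/2$, which is impossible since $l\leq3s$. So $\beta\perp\beta'$.

For a long root $\gamma\in\Phi_+$, (\ref{d}) now gives $d(\gamma)\in\{l,(l+s)/2\}$. On the other hand $d(\gamma)\in(l/2)\mathbb Z$. Therefore $d$ takes only the values $0,\pm l$ on long roots. Up to the Weyl group, an orthogonal couple of a long and a short root is as follows.
\begin{itemize}
\item In $C_r$, $r\geq3$, we have $\delta=2\varepsilon_1+(\varepsilon_2+\varepsilon_3)$. Then $d(2\varepsilon_2)=l/2$, which is excluded.
\item In $B_r$, $r\geq3$, and in $F_4$, we have $\delta=(\varepsilon_1+\varepsilon_2)+\varepsilon_3$. If the rank is at least $4$, then $d(\varepsilon_1+\varepsilon_4)=l/2$, which is excluded.
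\item In $G_2$ the vector $\delta/2$ is a root. It would be a fixed point of the involution.
\end{itemize}
Only $B_3$ remains, and this is (B).
\end{proof}

Types (D) and (B) are realized by open orbits in $\HH P^n$. For (D) this is $P_n$. For (B) we have the following.

\begin{lemma}\label{orbit}
The spin representation of $\mathrm{Spin}_0(6,1)$ on $\HH^4$ has an open orbit in $\HH P^3$ with isotropy algebra $\fr u(3)$. Hence $\mathrm{SO}_0(6,1)/\mathrm U(3)$ carries an invariant flat quaternionic structure.
\end{lemma}

\begin{proof}
The even Clifford algebra of $\R^{6,1}$ is the algebra of quaternionic $4\times4$ matrices. Under $\mathrm{Spin}(6)=\mathrm{SU}(4)$ the spin module splits as $\C^4\oplus j\C^4$. The quaternionic line through a non-zero vector of the first summand has stabilizer $\fr u(3)$ in $\fr{so}(6)$.

Write $\fr{so}(6,1)=\fr u(3)\oplus\fr m_1\oplus\fr m_2$, where $\fr m_1=\R^6$ and $\fr{so}(6)=\fr u(3)\oplus\fr m_2$. The $\fr u(3)$-modules $\fr m_1$ and $\fr m_2$ are irreducible and inequivalent, and $[\fr m_1,\fr m_1]=\fr{so}(6)$. The full stabilizer does not contain $\fr m_2$, so it does not contain $\fr m_1$ either. Thus it equals $\fr u(3)$, and the orbit has dimension $21-9=12$.
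\end{proof}

We call a quaternionic pair {\it torsion-free} if there is an $\fr h$-equivariant map $\Lambda:\fr m\to\fr{gl}(\sE)\oplus\fr{sl}(\sH^*)$ such that
\begin{equation}\label{tf}
\Lambda(X)Y-\Lambda(Y)X=[X,Y]_{\fr m}.
\end{equation}
An invariant quaternionic connection yields such a map. Two solutions differ by an invariant element of the first prolongation of $(\fr g_0)_\C$. This prolongation is $\fr m^*$, which has no invariants, so $\Lambda$ is unique. The curvature is
\[
[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_{\fr m})-\ad[X,Y]_{\fr h}.
\]
Hence the complexified Weyl tensor depends only on the pair and on the subalgebra $\fr{sl}(\sH^*)\subset\mathrm{End}(\fr m)$.

\begin{lemma}\label{flat}
For a torsion-free pair of type {\rm(D)} or {\rm(B)}, the subalgebra $\fr{sl}(\sH^*)\subset\mathrm{End}(\fr m)$ is uniquely determined by $(\fr g,\fr h,\delta)$, and the Weyl tensor vanishes.
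\end{lemma}

\begin{proof}
Let $v_\pm\in\sH^*$ be weight vectors and $\fr m_\pm=\sE\otimes v_\pm$. The subalgebra is determined by the isomorphism $\psi:\fr m_+\to\fr m_-$, $e\otimes v_+\mapsto e\otimes v_-$, given up to a scalar. This map lowers weights by $\delta$ and commutes with $[\fr h,\fr h]$. In type (D), $\fr m_+$ is irreducible, so $\psi$ is unique up to a scalar.

In type (B), grade $\fr g$ by the sum of the coordinates. Then $\fr m_+=\fr m_1\oplus\fr m_2$, and $\psi$ consists of maps $\psi_1:\fr m_1\to\fr m_{-2}$ and $\psi_2:\fr m_2\to\fr m_{-1}$. By Schur's lemma $\psi_1$ is unique up to a scalar. Since $0,\pm\delta\notin\Phi_{\fr m}$, the map $\Lambda$ takes values in $\fr{gl}(\sE)$. By (\ref{tf}), the graph $\sE\otimes(v_++v_-)$ of $\psi$ is closed under $[\,,]_{\fr m}$. For $X,Y\in\fr m_1$ this means that
\[
\psi_2[X,Y]=[X,\psi_1Y]+[\psi_1X,Y].
\]
As $[\fr m_1,\fr m_1]=\fr m_2$, the map $\psi_2$ is determined by $\psi_1$, and uniqueness follows.

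The spaces $P_n$ and $\mathrm{SO}_0(6,1)/\mathrm U(3)$ give torsion-free pairs of types (D) and (B), and they are flat. By uniqueness, every such pair has vanishing Weyl tensor.
\end{proof}

\section{The proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
For (1) we may assume that $M$ is not flat. So we are in one of the situations (a), (b), (c). By Proposition \ref{ss}, the complexification of $(\fr g,\fr h)$ is a quaternionic pair.

This pair is torsion-free. Indeed, in case (a) the reductive algebra $\fr h$ is conjugate in $P$ to a subalgebra of $\fr g_0$. After changing $u_0$, we therefore have $\fr h\subset\fr g_0$ in all cases. The $\fr g_0$-component of the inclusion $\fr m\subset\fr{sl}$ is then equivariant, and it satisfies (\ref{tf}) because $\kappa_0$ is $\fr p$-valued. We now go through the types of Proposition \ref{roots}.

\smallskip
\noindent{\it Type {\rm(W)}.} The real pair $(\fr g,\fr h)$ is symmetric, and the image of $\fr h$ in $\mathrm{End}(\fr m)$ contains $Q$. The Killing form restricted to $\fr m$ is $H$-invariant, in particular $Q$-Hermitian. It defines a locally symmetric pseudo-quaternionic K\"ahler metric on $M$ whose Ricci tensor is a non-zero multiple of the metric. In case (b), its Levi-Civita connection is $\nabla$ by the uniqueness of $\Lambda$.

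In case (c), choose a Cartan involution which fixes $\fr h$ pointwise, and let $\fr m=\fr m'\oplus\fr m''$ be its eigenspace decomposition. Then $[\fr m',\fr m'']=0$, so $\fr m'$ and $\fr m''$ generate commuting ideals. Since $\fr g$ is simple, one of them is zero. The metric is thus definite, and it is complete. Hence the universal covering of $M$ is a Wolf space or the dual of one.

\smallskip
\noindent{\it Types {\rm(D)} and {\rm(B)}.} By Lemma \ref{flat}, $M$ is flat. This excludes case (a) and proves (1).

In the other cases $\kappa_0=0$, and $\fr g$ is a subalgebra of $\fr{sl}(n+1,\HH)$. Up to a common shift, the weights of $V$ are $\pm\delta/2$ and the $\beta-\delta/2$ with $\beta\in\Phi_+$. The shift is zero because the trace vanishes. So $V$ is the vector representation in type (D) and the spin representation in type (B).

In both types $V$ has an invariant non-degenerate symmetric form, unique up to a scalar. We may scale it to be compatible with $j$, and then $\fr g\subset\fr{so}^*(2n+2)$. The form is non-degenerate on $\sH$, since the weights $\pm\delta/2$ have multiplicity one. Thus $M$ is locally an open subset of $P_n$. The symmetric connection of $P_n$ is $\fr g$-invariant, so it equals $\nabla$. This proves (2).

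It remains to consider case (c), where $H$ is compact. Type (D) does not occur, because there $\fr h=\fr{so}^*(2)\oplus\fr{so}^*(2n)$ with $n\geq2$. In type (B) we have $\fr h=\fr u(3)$. A Cartan involution fixing $\fr h$ pointwise is determined by its sign on the module $\fr m_1$, so $\fr g$ is $\fr{so}(7)$ or $\fr{so}(6,1)$. The spin representation of the compact form is of real type and cannot commute with $j$. Hence $\fr g=\fr{so}(6,1)$.

By Lemma \ref{flat}, $Q$ is locally the structure of Lemma \ref{orbit}. The finite covering of $M$ on which $H$ becomes connected is locally modelled on $\mathrm{SO}_0(6,1)/\mathrm U(3)$. Since the isotropy is compact, it is a quotient of this simply connected space by a cocompact lattice. By Selberg's lemma, the lattice has a torsion-free subgroup $\Gamma$ of finite index. The corresponding covering $\Gamma\backslash\mathrm{SO}_0(6,1)/\mathrm U(3)$ is the twistor space of a closed oriented hyperbolic $6$-manifold. Examples \ref{wolf} and \ref{hyp} below show that all cases of (3) occur.
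\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Vector fields preserving the hypercomplex structure preserve the Obata connection. So Theorem \ref{main}\,(2) would apply if $\chi\neq0$. The Obata connection is flat on $Q$. For each of the symmetric spaces in (2), however, the holonomy algebra is the isotropy algebra, and it acts on $Q_\C$ with the non-zero weights $\pm\delta$.
\end{proof}

\section{Examples}

\begin{example}\label{wolf}
{\rm A Wolf space is a quotient of compact groups of equal rank, so it has positive Euler characteristic. Its non-compact dual has compact quotients \cite{Bo}. Their Euler characteristics are non-zero by Hirzebruch's proportionality principle.}
\end{example}

\begin{example}[Twistor spaces of hyperbolic $6$-manifolds]\label{hyp}
{\rm Let $X=\Gamma\backslash H^6$ be closed and oriented, and let
\[
M=\Gamma\backslash\mathrm{SO}_0(6,1)/\mathrm U(3)
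\]
be its twistor space, a $\C P^3$-bundle over $X$. By Lemma \ref{orbit}, $M$ is a flat quaternionic $12$-manifold. It is locally homogeneous with compact isotropy, and $\chi(M)=4\chi(X)<0$.

The endomorphism $I$ which acts by $\pm i$ on $\fr m_\pm$ is an invariant section of $Q$. It is integrable, because $\fr h_\C\oplus\fr m_+$ is a subalgebra. So $M$ has a global compatible complex structure.

The structure $Q$ does not come from a quaternionic K\"ahler metric. Such a metric would be a quaternionic space form, since $W=0$, whereas $\pi_2(M)\neq0$.

The compact dual of the model is the non-integrable exception $\mathrm{SO}(7)/\mathrm U(3)$ of \cite{MPS}. The existence of compact quotients of $P_3$ by lattices of $\mathrm{Spin}(6,1)$ is known in the theory of Clifford--Klein forms \cite{KY}. Theorem \ref{main}\,(3) shows that, in dimension at least $8$, they account for all exceptions.}
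\end{example}

\begin{example}[Schottky manifolds]
{\rm The flat alternative in Theorem \ref{main}\,(1) cannot be dropped. This follows from the quaternionic version of Nori's construction \cite{N}; see \cite{GW} for more general quotients of this kind.

Let $n=2k-1$ with $k\geq2$. Choose $2r$ disjoint linear subspaces $\HH P^{k-1}\subset\HH P^n$ and remove small tubes around them. Identify the boundaries in pairs by projective maps, each taking the outside of one tube to the inside of its partner. The result is a compact flat quaternionic manifold with
\[
\chi=2k-2rk=(n+1)(1-r).
\]
For $r\geq2$ and generic gluing maps, the holonomy is Zariski dense. A sheaf of local symmetries preserving a connection would give a proper holonomy-invariant subalgebra of $\fr{sl}(n+1,\HH)$, which must be zero. These manifolds are therefore locally homogeneous but have no locally homogeneous quaternionic connection. So the hypothesis of (2) is strictly stronger than that of (1).}
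\end{example}

\end{document}
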